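\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\crefname{thm}{Theorem}{Theorems}
\crefname{lem}{Lemma}{Lemmas}
\crefname{prop}{Proposition}{Propositions}
\crefname{conj}{Conjecture}{Conjectures}
\crefname{condition}{Condition}{Conditions}
\crefname{rem}{Remark}{Remarks}
\crefname{eg}{Example}{Examples}
\crefname{equation}{}{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
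\newcommand{\RC}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The noncommutative Borsuk--Ulam conjecture for finite and non-coamenable quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite quantum groups satisfy the type~1 noncommutative Borsuk--Ulam conjecture of Baum, D\k{a}browski and Hajac. They are exactly those with a non-trivial character. The same criterion holds for every compact quantum group whose counit is either unbounded or isolated in the spectrum, which gives a converse to a theorem of D\k{a}browski, Hajac and Neshveyev in this class. In particular, the conjecture fails for the reduced form of every non-coamenable compact quantum group. For the full C*-algebra of a discrete group with property~(T), it holds precisely when the group is not perfect. The free actions are built by a recursion inside iterated induced coactions.
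\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The Borsuk--Ulam theorem says that the join $S^n*\mathbb{Z}/2\mathbb{Z}$ admits no equivariant map to $S^n$. Baum--D\k{a}browski--Hajac~\cite{BDH} conjectured that the same is true for any free action of a non-trivial compact quantum group $G=(H,\Delta)$ on a unital C*-algebra $A$: there should be no equivariant $*$-homomorphism from $A$ to its join with $H$. This is known as the type~1 conjecture. Passer~\cite{Passer} proved it for finite cyclic groups, and D\k{a}browski--Hajac--Neshveyev~\cite{DHN} deduced it whenever $H$ has a non-trivial character of finite order. The approach through the local-triviality dimension in~\cite{GHTW} also needs a classical subgroup. Recently Chirvasitu--D\k{a}browski~\cite{CD} disproved the conjecture for classical groups by means of null-homotopic shifts. They showed that a compact abelian group violates it exactly when it is profinite and torsion-free.

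These results concern quantum groups with classical points, and much less is known when there are none. For finite quantum groups and for $C^*_r(F_n)$, the conjecture was verified in~\cite{DHN} in the special case $A=H$. On the other hand, Chirvasitu--Passer~\cite{CP} found that for a finite perfect group $\Gamma$ a single free $C^*(\Gamma)$-coaction maps into all the iterated joins of $C^*(\Gamma)$. This rules out a proof by a numerical index, but does not decide the conjecture. Their argument uses commutators of homogeneous unitaries and is specific to duals of groups.

In this paper we decide the conjecture for all finite quantum groups, and more generally whenever the counit of $H$ is unbounded or isolated in the spectrum. In this class \emph{the conjecture holds if and only if $H$ has a character other than the counit} (\cref{thm:main}). Thus the obstruction found in~\cite{DHN} is the only one. The class contains the reduced forms of all non-coamenable compact quantum groups, for which the conjecture therefore always fails, and the universal duals of discrete quantum groups with property~(T). Quantum groups whose counit is bounded but not isolated are not covered (\cref{rem:open}).

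In the work of Kitamura~\cite{Kitamura}, induced coactions and fixed point algebras are one construction, namely induction along a homomorphism, which can be performed in stages and is adjoint to restriction. Two elementary facts in our proof are analogues of these properties for the homomorphisms $1\to G\to 1$, where all that we need can be checked by hand. A point of an iterated join of $H$ carries an algebra induced along $1\to G$. We cut such a point into consecutive pieces, each carrying an induced algebra again. The first fact shows that the fixed point algebras of the pieces are tensor factors which commute with everything before them. The second allows us to compare local trivializations taken from different pieces.

Two such trivializations differ by a representation of $H$. If the counit is the only character, then either they agree and can be merged, or the fixed point algebra is noncommutative there. Many commuting sources of noncommutativity make it possible to divide a projective module into halves, and this bounds the number of generators of the associated modules over all iterated joins at once. Such a bound is not yet enough, since the generators must also be equicontinuous along the joins. We obtain both properties from one recursion.

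The division requires a result on tensor powers of C*-algebras. Dadarlat--Toms~\cite{DT} and Kirchberg--R{\o}rdam~\cite{KR} asked whether the infinite tensor power of a unital C*-algebra without characters contains the Jiang--Su algebra, and an affirmative answer is given in~\cite{OpenAI}. We need a relative version, in which characters are excluded only on the kernel of a non-central element and only in half of the tensor factors. We prove it from scratch as \cref{thm:power}, and claim no novelty for the absolute case.

The paper is arranged as follows. \cref{sec:pre} fixes the conventions. \cref{sec:formal} sets up the recursion and reduces the problem to finding certain local rules. In \cref{sec:chain} we give a rule which keeps track of the alternative between triviality and noncommutativity, and in \cref{sec:sections} a rule which produces generators of the associated modules. \cref{sec:main} contains the main theorem and examples. The result on tensor powers involves no quantum groups and is placed in \cref{sec:appendix}.

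\section{Preliminaries}\label{sec:pre}

All tensor products of C*-algebras are spatial, and $*$-homomorphisms and representations are unital. We write $|y|^2=y^*y$, and $y^{(l)}$ for the copy of $y\in D$ in the $l$-th factor of $D^{\otimes N}$. We often use that $\sum_i|y_i|^2$ is invertible if and only if, in every representation, the $y_i$ have no common non-zero null vector.

\subsection{Compact quantum groups and joins}\label{ssec:join}

As in~\cite{DHN}, a compact quantum group $G=(H,\Delta)$ is a unital C*-algebra with an injective coassociative $*$-homomorphism $\Delta:H\to H\otimes H$ satisfying the cancellation laws. The C*-completion $H$ is part of the data. We write $\OC\subset H$ for the dense Hopf $*$-algebra and $\eps$ for its counit. If $H$ has a character, then $\eps$ is bounded, and the characters form a compact group under convolution with unit $\eps$~\cite[Section~2.1]{DHN}.

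Let $\alpha:A\to H\otimes A$ be an injective continuous coaction on a unital C*-algebra. It is \emph{free} if $(1\otimes A)\alpha(A)$ spans a dense subspace of $H\otimes A$. The \emph{join} is
\[
H\circledast A:=\{F\in C([0,1],H\otimes A)\mid F(0)\in\alpha(A),\ F(1)\in H\otimes1\},
\]
with the coaction $\Delta\otimes\id$.

\begin{conj}[\cite{BDH}]\label{conj:BU}
If a non-trivial compact quantum group $G$ acts freely on a non-zero unital C*-algebra $A$, then there is no equivariant $*$-homomorphism $A\to H\circledast A$.
\end{conj}

The original formulation uses right coactions. One passes to it by flipping $\Delta$, which changes none of our hypotheses.

Let $u\in M_d(H)$ be a unitary representation of $G$. A \emph{$u$-section of type $(m,L)$} is a matrix $s\in M_{L,md}(A)$ with
\[
\alpha(s)=(1\otimes s)\bigl((1_m\otimes u^*)\otimes1\bigr).
\]
For example, $\sigma(u^*)$ has type $(1,d)$ for any equivariant linear map $\sigma:H\to A$. Sections are preserved by block sums, by adding zero rows, by left multiplication with matrices over $A^G$, and by right multiplication with $y\otimes1_d$ for a matrix $y$ over $A^G$. If $s^*s$ is invertible, then $s(s^*s)^{-1/2}$ is an isometric section. For an isometric section we have $(1\otimes s^*)\alpha(s)=(1_m\otimes u^*)\otimes1$. Hence $\alpha$ is free if every irreducible $u$ has an isometric section.

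\subsection{Iterated induction}\label{ssec:ind}

Let $E:=\bigotimes_{i\geq1}H$ with the coaction $\delta:=\Delta\otimes\id$. Via $H\otimes E=E$ we also regard $\delta$ as an equivariant endomorphism of $E$. Write $\Delta^{(n)}:H\to H^{\otimes n}$ for the iterated coproduct, and put $\Delta^{(0)}=\eps$ if $\eps$ is bounded. The equivariant embeddings $\rho_i:=\Delta^{(i)}\otimes1:H\to E$ for $i\geq 1$ satisfy $\delta\rho_i=\rho_{i+1}$.

For $1\leq a\leq b$, let $E_{(a,b]}$ be the tensor product of the factors $a+1,\dots,b$, and put
\[
E[a,b]:=\rho_a(H)\otimes E_{(a,b]}.
\]
By the cancellation laws, this algebra is generated by $\rho_a(H),\dots,\rho_b(H)$. It is the coaction induced from $E_{(a,b]}$ along $1\to G$. The next two facts are the analogues for $1\to G\to1$ of induction in stages and of adjointness in~\cite[Theorem~3.8, Proposition~6.6]{Kitamura}. First, applying the Haar state gives
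\begin{equation}\label{eq:stages}
E[a,b]^G=E_{(a,b]}.
\end{equation}
In particular $E[a,b]^G$ commutes with $E[1,a]$, and the fixed point algebras of consecutive intervals occupy disjoint tensor factors. Second, suppose $\eps$ is bounded and identify $\rho_a(H)$ with $H$. Then every equivariant completely positive map $\theta:H\to E[a,b]$ satisfies
\begin{equation}\label{eq:adjoint}
\theta=(\rho_a\otimes\theta_0)\Delta,\qquad\text{where }\theta_0:=(\eps\otimes\id)\theta:H\to E_{(a,b]}.
\end{equation}
This follows by applying $\eps$ to the middle leg of $(\Delta\otimes\id)\theta=(\id\otimes\theta)\Delta$.

\subsection{Square-zero elements}\label{ssec:square}

Let $D$ be a unital C*-algebra. For $x,r\in D$ we put
\[
Q(x,r):=|x|^2+|x^*|^2+|xr|^2 .
\]
A \emph{sign} for $x$ is a unitary $z\in D$ with $zx=-xz$. If $x^2=0$, then $x$ is a limit of square-zero elements with signs. Indeed, take $xg(|x|)$ with $g$ vanishing near $0$, and $z=\exp(i\pi f(|x|))$ with $f(0)=0$ and $f=1$ on the support of $g$.

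Suppose $x_l$ is square-zero with a sign $z_l$, where the pairs $(x_l,z_l)$ lie in mutually commuting C*-subalgebras. The Jordan--Wigner elements $\gamma_l:=z_1\cdots z_{l-1}x_l$ anticommute with $\gamma_{l'}$ and $\gamma_{l'}^*$ for $l'\neq l$. Hence $X:=\sum_l\gamma_l$ satisfies
\begin{equation}\label{eq:JW}
X^2=0,\qquad |X|^2+|X^*|^2=\sum_l\bigl(|x_l|^2+|x_l^*|^2\bigr).
\end{equation}

\begin{lem}\label{lem:normalize}
Let $c\in D_+$ and let $x_i,r_i\in D$ be finitely many elements such that $x_i^2=0$ and $c+\sum_i|x_ir_i|^2$ is invertible. Then there are $\eta>0$ and contractions $x_i',r_i'\in D$, with the same index set, such that $x_i'^2=0$ and
\[
\min(1,c/\eta)+\sum_i|x_i'r_i'|^2=1 .
\]
\end{lem}

\begin{proof}
Choose $\kappa,\eta>0$ so that the column $y:=((|x_i|-\kappa)_+r_i)_i$ satisfies $c+y^*y\geq2\eta$. The element $x_i':=x_i\max(|x_i|,\kappa)^{-1}$ is a square-zero contraction with $|x_i'|^2y_i=y_i$. Put $f:=1-\min(1,c/\eta)$ and $v:=yf^{1/2}$. Then $v^*v\geq\eta f$. Therefore $r':=\lim_nv(v^*v+1/n)^{-1/2}f^{1/2}$ exists in norm and $r'^*r'=f$. Since $|x_i'|^2r_i'=r_i'$, we get $\sum_i|x_i'r_i'|^2=f$.
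\end{proof}

\section{Formal aspects of the recursion}\label{sec:formal}

We first name the kinds of objects to be constructed, and say what it means to construct one kind from others.

\begin{defn}\label{def:species}
A \emph{species} $\Sp$ assigns to each interval $[a,b]$ a non-empty set $\Sp[a,b]$ of families $(y_\kappa)_\kappa$ of elements of $E[a,b]$, called \emph{entries}, with a fixed index set. We require the following.
\begin{enumerate}
\item $\Sp[a,b]\subset\Sp[a',b']$ if $[a,b]\subset[a',b']$, and $\delta(\Sp[a,b])\subset\Sp[a+1,b+1]$.
\item For each $\kappa$, the norm of $y_\kappa$ is bounded independently of the family and the interval.
\item For each $\kappa$, we have $\delta(y_\kappa)=\sum_{\kappa'}h_{\kappa\kappa'}\otimes y_{\kappa'}$, a finite sum with $h_{\kappa\kappa'}\in\OC$ independent of the family and the interval.
\end{enumerate}
\end{defn}

For $L\geq md$, the isometric $u$-sections of type $(m,L)$ form a species $\Sec(u,m,L)$.

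Let $\Sp_1,\dots,\Sp_N$ be species. An \emph{input} consists of a number $\tau\in[0,1]$, integers $2\leq a_0\leq\dots\leq a_N$, and a member of $\Sp_l[a_{l-1},a_l]$ for each $l$. Its \emph{output interval} is
\[
[a_0,a_N]\ \text{ if }\tau=0,\qquad [1,a_N]\ \text{ if }0<\tau<1,\qquad [1,1]\ \text{ if }\tau=1 .
\]
Let $\Omega$ be the set of inputs. We regard $\tau$ and the entries as elements of $\ell^\infty(\Omega,E)$, where invariance and equivariance are understood pointwise. Let $\RC_0$ be the unital C*-algebra generated by the entries, and let $\RC$ be the unital C*-algebra generated by
\[
\tau\rho_1(h)\quad(h\in H)\qquad\text{and}\qquad(1-\tau)y\quad(y\in\RC_0).
\]
The value of an element of $\RC$ lies in $E[a,b]$, where $[a,b]$ is the output interval. It is the same for all inputs with $\tau=1$.

\begin{defn}\label{def:produce}
A species $\Sp$ is \emph{produced from} $\Sp_1,\dots,\Sp_N$ if there is a family $(Y_\kappa)_\kappa$ in $\RC$ whose value at each input belongs to $\Sp[a,b]$ for the output interval $[a,b]$.
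\end{defn}

\begin{prop}\label{prop:criterion}
Let $\mathfrak S$ be a set of species, each of which is produced from finitely many members of $\mathfrak S$. Suppose that for every irreducible $u$, the set $\mathfrak S$ contains $\Sec(u,m,L)$ for some $m,L\geq1$. Then there is a free coaction of $G$ on a unital C*-algebra $A\neq0$ with an equivariant $*$-homomorphism $A\to H\circledast A$. The same is true for any compact quantum group $(H',\Delta')$ with a surjection $H\to H'$ preserving the coproducts.
\end{prop}

\begin{proof}
Let $T$ be the set of sequences $t=(t_1,t_2,\dots)$ in $[0,1]$ which are eventually $1$, so that $T=[0,1]\times T$. Let $a(t)$ and $b(t)$ be the first indices with $t_i>0$ and $t_i=1$, respectively. For $1\leq l\leq N$, the map
\[
\phi_{l,N}(s):=\min\bigl(1,(Ns-l+1)_+\bigr)
\]
fixes $0$ and $1$, and we let it act on $T$ coordinatewise. Since $\phi_{l+1,N}(s)>0$ implies $\phi_{l,N}(s)=1$, we have
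\begin{equation}\label{eq:cut}
a(t)\leq a(\phi_{1,N}t),\qquad b(\phi_{l,N}t)\leq a(\phi_{l+1,N}t),\qquad b(\phi_{N,N}t)=b(t).
\end{equation}

We define $y^\Sp(t)\in\Sp[a(t),b(t)]$ for all $\Sp\in\mathfrak S$ simultaneously, by induction on $b(t)$. Let $\Sp$ be produced from $\Sp_1,\dots,\Sp_N$ by $(Y_\kappa)_\kappa$, and write $t=(\tau,t')$. If $\tau=1$, take the common value of $(Y_\kappa)_\kappa$ at $\tau=1$. Otherwise $b(\phi_{l,N}t')\leq b(t')<b(t)$, and we take its value at the input
\[
\tau,\qquad a_0=a(t')+1,\qquad a_l=b(\phi_{l,N}t')+1,\qquad \delta\bigl(y^{\Sp_l}(\phi_{l,N}t')\bigr)\quad(1\leq l\leq N).
\]
By \cref{eq:cut} this is an input with output interval $[a(t),b(t)]$. Once all $y^\Sp$ are defined, the same formula is also valid for $\tau=1$.

Let $\Phi$ be the monoid generated by all $\phi_{l,N}$. Let $A\subset\ell^\infty(T,E)$ be the unital C*-algebra generated by the functions $y^\Sp_\kappa\circ\phi$ for $\phi\in\Phi$. We have $H\otimes A\subset\ell^\infty(T,H\otimes E)$. By (3) of \cref{def:species}, the pointwise application of $\delta$ is an injective coaction $\alpha:A\to H\otimes A$. It is continuous because it restricts to a coaction of $\OC$ on a dense $*$-subalgebra. It is free because $A$ contains an isometric $u$-section for every irreducible $u$.

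The formula $\iota(F)(\tau,t'):=F(\tau)(t')\in H\otimes E=E$ defines an equivariant embedding $\iota:H\circledast A\to\ell^\infty(T,E)$. By construction, $y^\Sp_\kappa\circ\phi$ belongs to the unital C*-algebra generated by the functions
\[
(\tau,t')\mapsto\phi(\tau)\rho_1(h)\quad(h\in H),\qquad(\tau,t')\mapsto(1-\phi(\tau))\,\delta(f(t'))\quad(f\in A).
\]
They are the images under $\iota$ of the elements $\phi(\tau)\,h\otimes1$ and $(1-\phi(\tau))\alpha(f)$ of the join. Hence $A\subset\iota(H\circledast A)$, and $\iota^{-1}$ restricts to the desired map.

For $H'$, compose all the functions $y^\Sp_\kappa\circ\phi$ with the surjection $E\to\bigotimes_{i\geq1}H'$. The last two paragraphs then apply without change, since the image of $\OC$ is dense in $H'$.
\end{proof}

\section{Weighted chains of trivializations}\label{sec:chain}

In this section and the next we assume the following.

\begin{condition}\label{cond:isolated}
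There is a non-zero central projection $e\in H$ with $he=\eps(h)e$ for all $h\in\OC$, and the counit is the only character of $H$.
\end{condition}

\subsection{Definition and first properties}

Let $\U_J\subset C([0,1]^J,E)$ be the unital C*-algebra generated by $\lambda_j\rho_j(h)$ for $1\leq j\leq J$ and $h\in H$, where the $\lambda_j$ are the coordinate functions. Note that
\begin{equation}\label{eq:member}
fy\in\U_J\quad\text{if }y\in C^*(\rho_j(H):j\in S)\text{ and }f\in C([0,1]^J)\text{ vanishes where }\textstyle\prod_{j\in S}\lambda_j=0 .
\end{equation}

\begin{defn}\label{def:chain}
A tuple $(\sigma^1,\dots,\sigma^J)$ of maps from $H$ to a unital C*-algebra is a \emph{weighted chain} if $\lambda_j\rho_j(h)\mapsto\sigma^j(h)$ extends to a $*$-homomorphism on $\U_J$. The elements $\sigma^j(1)$ are its \emph{weights}.
\end{defn}

The weights commute with all $\sigma^j(h)$. If $i_1\leq\dots\leq i_J$, then $\Delta^{(i_1)}\otimes\Delta^{(i_2-i_1)}\otimes\cdots$ sends $\rho_j$ to $\rho_{i_j}$. Therefore $(\mu_j\rho_{i_j})_j$ is a weighted chain for any scalars $\mu_j\in[0,1]$. Being a weighted chain is preserved by $*$-homomorphisms, and can be checked in a separating family of representations. It follows that we may delete members of a weighted chain, or multiply a member by a continuous function of the weights as long as its weight stays in $[0,1]$.

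\begin{lem}\label{lem:concat}
Let $(\sigma^1,\dots,\sigma^J,\rho_a)$ be a weighted chain in $E[1,a]$, and let $(\theta^1,\dots,\theta^{J'})$ be a weighted chain of equivariant maps into $E[a,b]$. Then $(\sigma^1,\dots,\sigma^J,\theta^1,\dots,\theta^{J'})$ is a weighted chain.
\end{lem}

\begin{proof}
The maps $\theta^j_0$ from \cref{eq:adjoint} form a weighted chain in $E_{(a,b]}$. So we have a $*$-homomorphism $\U_{J+1}\otimes\U_{J'}\to E[1,a]\otimes E_{(a,b]}$. It sends $\lambda_j\rho_j\otimes1$ to $\sigma^j$, and $(\lambda_{J+1}\rho_{J+1}\otimes\lambda_j'\rho_j)\Delta$ to $\theta^j$. At each point $(\lambda,\lambda')$, with $\U_{J+1}$ taking values in the first $J+1$ factors, these maps are $\lambda_j\rho_j$ and $\lambda_{J+1}\lambda'_j\rho_{J+1+j}$. They form a weighted chain.
\end{proof}

The next lemma turns weights into multiplicities, in the manner of the step functions of Hartman--Mycielski~\cite{HM}. We put $w:=\min(1,\lambda_1+\dots+\lambda_J)\in\U_J$.

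\begin{lem}\label{lem:spread}
Let $J,P\geq1$. There are equivariant $*$-homomorphisms $\Psi_\lambda:\U_P\to E$ for $0\neq\lambda\in[0,1]^J$ with the following properties.
\begin{enumerate}
\item $\Psi_\lambda$ sends the $p$-th generating map of $\U_P$ to $\mu_p\rho_{j(p)}$, where $\mu_p\in[0,1]$ and $j(1)\leq\dots\leq j(P)\leq J$.
\item $\mu_p=1$ for all but at most $2J$ indices $p$.
\item For $y\in\U_P$, the function $w\Psi(y):\lambda\mapsto w(\lambda)\Psi_\lambda(y)$, extended by $0$ at $\lambda=0$, belongs to $\U_J$.
\end{enumerate}
\end{lem}

\begin{proof}
Cut $[0,P+1]$ into consecutive closed intervals $I_1,\dots,I_J$ with lengths proportional to $\lambda_1,\dots,\lambda_J$. Put $\mu_{p,j}:=\min(1,\dist(p,\R\setminus I_j))$, and send the $p$-th generating map to $\sum_j\mu_{p,j}\rho_j$. At most one term is non-zero, which gives (1). We have $\mu_p=1$ unless $p$ is at distance less than $1$ from one of the $J-1$ cut points, which gives (2). The function $\mu_{p,j}$ is bounded and continuous on $\{\lambda\neq0\}$ and vanishes where $\lambda_j=0$. Thus (3) holds for monomials $y$ by \cref{eq:member}, and hence for all $y$.
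\end{proof}

\subsection{Shortening a chain}

For $i<j$, put $\rho_{i,j}:=1^{\otimes i}\otimes\Delta^{(j-i)}:H\to E_{(i,j]}$ and $q_{i,j}:=\rho_{i,j}(e)$. The range of $\rho_{i,j}$ lies in $C^*(\rho_i(H),\rho_j(H))$. Since $\rho_j=(\rho_i\otimes\Delta^{(j-i)})\Delta$, we have $q_{i,j}\rho_j=q_{i,j}\rho_i$. The projection $q_{i,j}$ commutes with $\rho_l(H)$ for $l\leq i$, and also for $l\geq j$ because $e$ is central. Moreover $q_{i,j}q_{j,l}\leq q_{i,l}$, because $(e\otimes e)\Delta(e)=e\otimes e$.

For a non-empty finite set $S$ of indices, let $q_S$ be the product of $q_{i,j}$ over the pairs of consecutive elements of $S$, with $q_S=1$ for a singleton. Then the maps $q_S\rho_i$ for $i\in S$ coincide, and $q_{S'}\leq q_S$ if $S\subset S'$.

\begin{prop}\label{prop:shorten}
For every $k\geq1$ there is $M\geq1$ with the following property for $J=kM+1$. There are equivariant maps $\bar\rho^1,\dots,\bar\rho^M:H\to\U_J$, invariant elements $x,r\in\U_J$ with $x^2=0$, and $\eta>0$ such that
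\begin{enumerate}
\item $(\bar\rho^1,\dots,\bar\rho^M,\lambda_{J+1}\rho_{J+1})$ is a weighted chain in $\U_{J+1}$;
\item $Q(x,r)+\sum_\beta\bar\rho^\beta(1)\geq\eta w^4$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $K:=8k$. For $\emptyset\neq S\subset\{1,\dots,K\}$, let $g_S:=(\min_{i\in S}\lambda_i-\max_{i\notin S}\lambda_i)_+$, where the maximum over the empty set is $0$. By \cref{eq:member} we can define
\[
\sigma:=\sum_Sg_S\,q_S\,\rho_{\min S}:H\to\U_K,\qquad v:=\sigma(1)=\sum_Sg_S\,q_S .
\]
At a fixed point $\lambda$, the sets $S$ with $g_S>0$ are nested, they all contain a chosen index $i_*$ of maximal weight, and $\sum_Sg_S=\max_i\lambda_i$. Hence $\sigma=v\rho_{i_*}$ at this point. Here $v$ is a positive contraction with finite spectrum which commutes with $\rho_{i_*}(H)$ and with $\rho_l(H)$ for $l\geq K$.

Let $D\subset\U_K$ be generated by $C([0,1]^K)$ and the elements $\lambda_i\lambda_j\rho_{i,j}(h)$. It consists of invariant elements and contains $v$. A character $\chi$ of $D$ lies over a point $\lambda$. If $\lambda_i\lambda_j>0$ at this point, then $\chi$ induces a character of $H$ through $\rho_{i,j}$, which must be $\eps$. It follows that $\chi(v)=\max_i\lambda_i$. So the positive element
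\[
c:=v+1-\max_i\lambda_i\in D
\]
has the value $1$ at every character. Let $M$ and $x^0,r^0\in D^{\otimes M}$ be given by \cref{thm:power} for $(D,c)$.

Divide $\{1,\dots,KM\}$ into $M$ consecutive blocks of size $K$. Repeating the construction in the $\beta$-th block gives $\sigma^\beta:H\to\U_{KM}$ with weight $v^{(\beta)}$. The copies of $D$ use disjoint variables and disjoint tensor factors, so we may regard $D^{\otimes M}$ as an algebra of invariant elements of $\U_{KM}$. At each point, the $v^{(\beta)}$ commute with one another, with the ranges of the chosen $\rho_{i_*}$ of all blocks, and with $\rho_{KM+1}(H)$. Passing to their joint eigenspaces shows that $(\sigma^1,\dots,\sigma^M,\lambda_{KM+1}\rho_{KM+1})$ is a weighted chain.

Now use \cref{lem:spread} with $P=KM$, and put
\[
\bar\rho^\beta:=w\Psi\circ\sigma^\beta,\qquad x:=w\Psi(x^0),\qquad r:=w\Psi(r^0).
\]
Assertion (1) can be checked pointwise, where it follows from the previous paragraph and (1) of \cref{lem:spread}. For (2), fix $\lambda\neq0$. At most $2J\leq4kM$ of the $\mu_p$ differ from $1$. So at least $M/2$ blocks contain an index with $\mu_p=1$, and $\Psi_\lambda(c^{(\beta)})=\Psi_\lambda(v^{(\beta)})$ for these blocks. By \cref{thm:power},
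\[
\Psi_\lambda\Bigl(Q(x^0,r^0)+\sum_\beta v^{(\beta)}\Bigr)\geq\eta
\]
for some $\eta>0$ independent of $\lambda$. Since $0\leq w\leq1$, this gives (2).
\end{proof}

\subsection{A species produced from itself}\label{ssec:dichotomy}

Let $\CC$ be the universal unital C*-algebra generated by contractions $c\geq0$, $x_1,\dots,x_6$, $r_1,\dots,r_6$ with
\begin{equation}\label{eq:dichotomy}
x_i^2=0,\qquad c+\sum_{i=1}^6|x_ir_i|^2\geq1 .
\end{equation}
Every character of $\CC$ has the value $1$ at $c$. By \cref{thm:power} we can fix $k\geq1$, a square-zero element $x_\CC\in\CC^{\otimes k}$ with a sign, and $r_\CC\in\CC^{\otimes k}$ such that
\begin{equation}\label{eq:unit}
Q(x_\CC,r_\CC)+c^{(1)}+\dots+c^{(k)}\ \text{ is invertible.}
\end{equation}
After that we fix $M$ as in \cref{prop:shorten}. It is essential that $k$ does not depend on $M$.

\begin{defn}\label{def:D}
A member of $\DD[a,b]$ consists of equivariant maps $\sigma^1,\dots,\sigma^M:H\to E[a,b]$ and contractions $x_1,\dots,x_6,r_1,\dots,r_6\in E[a,b]^G$ such that
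\begin{enumerate}
\item $(\sigma^1,\dots,\sigma^M,\rho_b)$ is a weighted chain;
\item \cref{eq:dichotomy} holds for $c:=\min(1,\sum_j\sigma^j(1))$.
\end{enumerate}
Its entries are the $x_i$, the $r_i$, and the $\sigma^j(h)$ for $h\in\OC$.
\end{defn}

This is a species. It is non-empty since we may take $\sigma^j=\rho_a$ and $x_i=r_i=0$, and \cref{lem:concat} allows us to enlarge $b$.

\begin{thm}\label{thm:dichotomy}
The species $\DD$ is produced from $k$ copies of $\DD$.
\end{thm}

\begin{proof}
Write $\sigma^{l,j}$ for the maps in the $l$-th member of an input, and consider the tuple
\[
\bigl(\tau\rho_1,\ (1-\tau)\sigma^{1,1},\dots,(1-\tau)\sigma^{1,M},\ \dots,\ (1-\tau)\sigma^{k,1},\dots,(1-\tau)\sigma^{k,M}\bigr)
\]
of length $J=kM+1$. If we append $\rho_b$, where $b$ is the right end of the output interval, we get a weighted chain. This follows from \cref{lem:concat} for $\tau<1$, and is clear for $\tau=1$. In particular we have an equivariant $*$-homomorphism $\U_J\to\RC$. We keep the names $\bar\rho^\beta,x,r,w$ for the images of the objects in \cref{prop:shorten}, and put $\bar c:=\sum_\beta\bar\rho^\beta(1)$.

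By \cref{eq:stages}, the $k$ members of the input also define a $*$-homomorphism $\CC^{\otimes k}\to\RC_0$ with invariant range. Let $x',r'\in\RC$ be the images of $x_\CC,r_\CC$ multiplied by $1-\tau$. By \cref{eq:unit} there is $\eta'>0$ with
\begin{equation}\label{eq:old}
Q(x',r')+(1-\tau)\sum_{l,j}\sigma^{l,j}(1)\geq\eta'(1-\tau)^4 .
\end{equation}
We claim that $\bar c+Q(x,r)+Q(x',r')$ is invertible. Let $\xi$ be a null vector for it in a representation of $\RC$. By (2) of \cref{prop:shorten} we have $w\xi=0$. Thus $\xi$ is annihilated by $\tau$ and by every $(1-\tau)\sigma^{l,j}(1)$, and \cref{eq:old} gives $\xi=0$.

The sum $Q(x,r)+Q(x',r')$ consists of six terms of the form $|x_ir_i|^2$ with $x_i^2=0$. Apply \cref{lem:normalize} in the algebra of invariant elements of $\RC$. We get six pairs of contractions satisfying \cref{eq:dichotomy} for $c=\min(1,\bar c/\eta)$, with some $\eta>0$. Finally, replace $\bar\rho^\beta$ by $\max(\bar\rho^\beta(1),\eta)^{-1}\bar\rho^\beta$. The new weights are $\min(1,\bar\rho^\beta(1)/\eta)$, and the minimum of $1$ and their sum is $c$. Together with (1) of \cref{prop:shorten}, this shows that the resulting family belongs to $\DD$ on the output interval.
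\end{proof}

\section{Sections of bounded length}\label{sec:sections}

Fix a unitary representation $u$ of dimension $d$. The goal of this section is the following.

\begin{thm}\label{thm:sections}
There are $n_0$ and integers $L_n\geq2^{n+1}d$ for $n\geq n_0$ such that $\Sec(u,2^n,L_n)$ is produced from $\Sec(u,2^{n+1},L_{n+1})$ followed by finitely many copies of $\DD$.
\end{thm}

The point is to lower the multiplicity from $2^{n+1}$ to $2^n$ while increasing the ratio of length to multiplicity only by a summable amount. We begin with the step that lowers the multiplicity. In the next lemma we work in $\RC_0$ for an arbitrary list of species.

\begin{lem}\label{lem:halve}
Let $s$ be a section of type $(2\mu,L)$ and $c_0\geq0$ an invariant element such that $s^*s+c_0$ is invertible. Let $D_1,\dots,D_p$ be mutually commuting unital C*-algebras of invariant elements which commute with $c_0$ and the entries of $s$. Suppose $D_l$ contains a square-zero element $x_l$ with a sign, an element $r_l$, and $c_l\geq0$ such that $Q(x_l,r_l)+c_l$ is invertible. Then there is a section $\tilde s$ of type
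\[
\bigl(\mu,\ \lceil L/2\rceil+\lceil L/2^p\rceil\bigr)
\]
such that $\tilde s^*\tilde s+c_0+\dots+c_p$ is invertible. Its entries lie in the C*-algebra generated by the $D_l$ and the entries of $s$.
\end{lem}

\begin{proof}
Split the columns as $s=(s_1,s_2)$, where $s_1,s_2$ have type $(\mu,L)$. Let $X$ be as in \cref{eq:JW}. After adding a zero row if necessary, divide the rows of $y:=s_1X+s_2XX^*$ into two equal groups $y_1,y_2$, and put
\[
s':=y_1+X^*y_2 .
\]
Next let $v:=\prod_lx_lr_l$. After adding zero rows, divide the rows of $s_1v$ into $2^p$ equal groups $y_S$ indexed by $S\subset\{1,\dots,p\}$, and put
\[
s'':=\sum_S\Bigl(\prod_{l\in S}x_l^*\Bigr)y_S .
\]
Let $\tilde s$ consist of the rows of $s'$ and $s''$. Take a representation on $\K$ and a vector $\xi\in\K^{\mu d}$ annihilated by $s',s'',c_0,\dots,c_p$.

The components of $y\xi$ lie in $\overline{X\K}$. This space is orthogonal to $\overline{X^*\K}$, and $X^*$ is injective on it. So $s'\xi=0$ gives $s(X\xi,XX^*\xi)=y\xi=0$. The vector $(X\xi,XX^*\xi)$ is also annihilated by $c_0$, so it vanishes. Hence $X\xi=X^*\xi=0$, and $x_l\xi=x_l^*\xi=0$ for all $l$ by \cref{eq:JW}.

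Similarly, the components of $s_1v\xi$ lie in the closed range of $\prod_lx_l$. The operators $\prod_{l\in S}x_l^*$ are injective on this space and map it into mutually orthogonal subspaces. So $s''\xi=0$ gives $s(v\xi,0)=0$, and thus $v\xi=0$.

Suppose $\xi\neq0$. Then $x_1r_1\xi\neq0$, because $Q(x_1,r_1)+c_1$ is invertible. This vector is still annihilated by $x_l,x_l^*,c_l$ for $l\geq2$. Continuing in this way we get $v\xi\neq0$, a contradiction.
\end{proof}

We will combine sections which may be degenerate by using the principle of erasure codes: for $P\geq m$ there is a scalar $P\times m$ matrix any $m$ rows of which are linearly independent, for instance a Vandermonde matrix.

\begin{proof}[Proof of \cref{thm:sections}]
For $n\geq8$ put
\[
p:=\lfloor n/8\rfloor,\qquad\mu:=2^{n-2p},\qquad g:=2^p+2,\qquad\Gamma_n:=(1+2^{2-p})^{2p+3}.
\]
The product $\Pi_n:=\prod_{i\geq n}\Gamma_i(1+2^{-i})$ is finite. The integers $L_n:=\lceil2^{n+1}d\,\Pi_n\rceil$ satisfy $\Gamma_nL_{n+1}/2\leq L_n$. An input will consist of an isometric section $s$ of type $(2^{n+1},L_{n+1})$, followed by $g^2$ batches of $(2p+1)pk$ members of $\DD$ each. Put $J:=1+g^2(2p+1)pkM$. Since $\mu\geq2^{6p}$, we can choose $n_0$ so that $2J\leq\mu$ for all $n\geq n_0$.

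First, we construct a section from each batch. Every $k$ members of $\DD$ give a $*$-homomorphism $\CC^{\otimes k}\to\RC_0$, and hence by \cref{eq:unit} an algebra $D_l$ as in \cref{lem:halve}. By \cref{eq:stages}, the algebras coming from disjoint groups of members commute with one another and with the entries of $s$. So we can apply \cref{lem:halve} $2p+1$ times within the $\beta$-th batch, starting from $s$ and $c_0=0$. All lengths $L$ that occur are at least $2^{p+1}$, so that
\[
L/2\leq\lceil L/2\rceil+\lceil L/2^p\rceil\leq(1+2^{2-p})L/2 .
\]
We obtain a section $s_\beta$ over $\RC_0$ of type $(\mu,\Lambda)$, where
\begin{equation}\label{eq:length}
2\mu d\leq\Lambda\qquad\text{and}\qquad g^2\Lambda\leq\Gamma_nL_{n+1}/2\leq L_n .
\end{equation}
If $W_\beta$ denotes the sum of all the weights in the $\beta$-th batch, then $s_\beta^*s_\beta+W_\beta\geq2\eta$ for some $\eta>0$. Put $c_\beta:=\min(1,W_\beta/\eta)$ and replace $s_\beta$ by $s_\beta(1-c_\beta)$. Then
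\begin{equation}\label{eq:high}
s_\beta^*s_\beta\geq\eta(1-c_\beta)^2,
\end{equation}
and the entries of $s_\beta$ commute with $c_{\beta'}$ for $\beta'\neq\beta$.

Second, we construct a section from the trivializations. By \cref{lem:concat}, the map $\tau\rho_1$, followed by the maps $(1-\tau)\sigma^j$ from all the members of $\DD$, is a weighted chain of length $J$. It gives a $*$-homomorphism $\U_J\to\RC$ sending $w$ to $\min(1,\tau+(1-\tau)\sum_\beta W_\beta)$, which we again call $w$. Apply \cref{lem:spread} with $P=2\mu$. Take a scalar $2\mu\times\mu$ matrix $\Xi$ any $\mu$ rows of which are independent, and let $s_0$ be the image over $\RC$ of
\[
w\,\diag\bigl(\mu_i\rho_{j(i)}(u^*)\bigr)_{i=1}^{2\mu}\,(\Xi\otimes1_d).
\]
At each point with $w>0$, at least $2\mu-2J\geq\mu$ of the $\mu_i$ equal $1$. Hence
\begin{equation}\label{eq:low}
s_0^*s_0\geq\eta_0w^2
\end{equation}
for some $\eta_0>0$. By \cref{eq:length} we may add zero rows so that $s_0$ has type $(\mu,\Lambda)$. Its entries commute with every $(1-\tau)c_\beta$, because the weights of a weighted chain are central in the algebra it generates.

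Third, we switch between these two sections at a different threshold for each batch. For $1\leq\beta\leq g^2$ put
\[
\nu_\beta:=g^2\tau+(1-\tau)\sum_{\beta'\neq\beta}c_{\beta'},\qquad
S_\beta:=s_0\,(\nu_\beta-\beta/g)_++s_\beta\,(\beta/g-\nu_\beta)_+ .
\]
The second term vanishes for $\tau\geq1/2$, so $S_\beta$ is a section over $\RC$. The element $\nu_\beta$ commutes with the entries of both $s_0$ and $s_\beta$. Therefore there are no cross terms in $S_\beta^*S_\beta$, and \cref{eq:high} and \cref{eq:low} give
\[
S_\beta^*S_\beta\geq f_\beta:=\eta_0w^2(\nu_\beta-\beta/g)_+^2+\eta(1-c_\beta)^2(\beta/g-\nu_\beta)_+^2 .
\]
The $f_\beta$ are continuous functions of the commuting elements $\tau,W_1,\dots,W_{g^2}$.

We claim that at each point of their joint spectrum at most $2g+2$ of the $f_\beta$ vanish. Put $\nu:=g^2\tau+(1-\tau)\sum_\beta c_\beta$, so that $\nu-1\leq\nu_\beta\leq\nu$ and $\sum_\beta c_\beta\leq\nu$. If $\nu_\beta>\beta/g$, then $w>0$ and $f_\beta>0$. The equality $\nu_\beta=\beta/g$ forces $\beta/g\in[\nu-1,\nu]$, which holds for at most $g+1$ indices. If $\nu_\beta<\beta/g$ and $f_\beta=0$, then $c_\beta=1$ and $\nu<g+1$, and this also holds for at most $g+1$ indices. The claim follows.

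We have $g^2-2g-2\geq4^p$. Take a scalar $g^2\times4^p$ matrix $\Xi'$ with rows $\xi_\beta$, any $4^p$ of which are independent, and put
\[
S:=\diag(S_\beta)_\beta\,(\Xi'\otimes1_{\mu d}).
\]
Then $S^*S\geq\sum_\beta\xi_\beta^*\xi_\beta\otimes1_{\mu d}\otimes f_\beta$. The right hand side is positive definite at each point of the compact joint spectrum, so it is invertible. Thus $S(S^*S)^{-1/2}$ is an isometric section over $\RC$ of type $(2^n,g^2\Lambda)$. By \cref{eq:length}, adding zero rows finishes the proof.
\end{proof}

\section{The classification and examples}\label{sec:main}

\begin{thm}\label{thm:main}
Let $G=(H,\Delta)$ be a non-trivial compact quantum group. Suppose that the counit is unbounded on $H$, or that there is a non-zero central projection $e\in H$ with $he=\eps(h)e$ for all $h\in\OC$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] \cref{conj:BU} holds for all free actions of $G$.
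\item[(b)] $H$ has a character different from the counit.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (b). Then $\eps$ is bounded, so $e$ exists. A character takes the value $0$ or $1$ at $e$, and only $\eps$ takes the value $1$. The compact group of characters is therefore discrete, and hence finite. So $H$ has a character $\chi\neq\eps$ with a convolution power equal to $\eps$. Under this hypothesis (a) is proved in~\cite[Theorem~2.2]{DHN}.

Assume that (b) fails and that $e$ exists. Then \cref{cond:isolated} holds. Let $\mathfrak S$ consist of $\DD$ and of the species $\Sec(u,2^n,L_n)$ from \cref{thm:sections} for all irreducible $u$. By \cref{thm:dichotomy} and \cref{thm:sections}, \cref{prop:criterion} applies, and (a) fails.

Finally assume that $\eps$ is unbounded, so that $H$ has no character. Put $H^+:=\C\oplus H$. The embedding $h\mapsto(\eps(h),h)$ of $\OC$ has dense range in $H^+$. Indeed, otherwise the closure of the range would be isomorphic to $H$, and $\eps$ would be bounded. The coproduct extends to
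\[
H^+\to H^+\otimes H^+=\C\oplus H\oplus H\oplus(H\otimes H),\qquad(z,h)\mapsto(z,h,h,\Delta(h)).
\]
Thus $H^+$ is a compact quantum group satisfying \cref{cond:isolated} with $e=(1,0)$. The last assertion of \cref{prop:criterion} for $H^+\to H$ shows that (a) fails for $G$.
\end{proof}

\begin{eg}\label{eg:finite}
If $H$ is finite dimensional, the support of $\eps$ is a projection $e$ as above. So \cref{conj:BU} holds for a non-trivial finite quantum group if and only if $H$ has at least two one-dimensional direct summands. For a non-trivial finite group $\Gamma$, it fails for $C^*(\Gamma)$ exactly when $\Gamma$ is perfect. It then also fails for every twist of $C^*(\Gamma)$ by a unitary $2$-cocycle, since twisting the coproduct does not change the algebra.
\end{eg}

\begin{eg}\label{eg:reduced}
The counit of a reduced compact quantum group is bounded only in the coamenable case~\cite{BMT}. Hence \cref{conj:BU} fails for the reduced form of every non-coamenable compact quantum group. Examples are $C^*_r(\Gamma)$ for every non-amenable discrete group $\Gamma$, and the reduced forms of $O_N^+$ for $N\geq3$ and of $S_N^+$ for $N\geq5$. The answer depends on the completion. For instance, the conjecture fails for $C^*_r(F_2)$, while it holds for $C^*(F_2)$ by~\cite{DHN}.
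\end{eg}

\begin{eg}\label{eg:T}
If $H$ is the universal C*-algebra of the dual of a discrete quantum group with property~(T), then the counit is isolated in the spectrum~\cite{KS}, and \cref{thm:main} applies. In particular, for a non-trivial discrete group $\Gamma$ with property~(T), the conjecture holds for $C^*(\Gamma)$ if and only if $\Gamma$ is not perfect. It fails for $C^*(SL_3(\mathbb Z))$.
\end{eg}

\begin{rem}\label{rem:open}
Some hypothesis on the counit is needed for (b) to imply (a), as the groups of $p$-adic integers show by~\cite{CD}. We do not know whether (a) implies (b) for all compact quantum groups. Our proof uses the projection $e$ to merge trivializations exactly in \cref{prop:shorten}, and it does not cover a bounded counit which is not isolated.
\end{rem}

\appendix
\section{Square-zero elements in tensor powers}\label{sec:appendix}

Here we prove the statement used in \cref{sec:chain}. For $c=0$ it is essentially the theorem of~\cite{OpenAI} mentioned in the introduction. The idea of first finding two orthogonal full elements comes from the splitting property of Kirchberg--R{\o}rdam~\cite{KR}.

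\begin{thm}\label{thm:power}
Let $D$ be a unital C*-algebra and $c\in D_+$. Suppose $\chi(c)>0$ for every character $\chi$ of $D$. Then there are $N\geq1$, a square-zero element $x\in D^{\otimes N}$ with a sign, and $r\in D^{\otimes N}$ such that
\[
Q(x,r)+c_T,\qquad\text{where }c_T:=\sum_{l\in T}c^{(l)},
\]
is invertible for every $T\subset\{1,\dots,N\}$ with $|T|\geq N/2$.
\end{thm}

We recall a standard fact~\cite[Section~IV.4]{Takesaki}. Let $\pi$ be a factor representation of $B_1\otimes\dots\otimes B_n$. Then its restrictions to the $B_i$ are factor representations, and its range maps onto $\pi(B_1)\otimes\dots\otimes\pi(B_n)$. In particular, a product of non-zero elements of distinct $\pi(B_i)$ is non-zero, and product states are defined on the range of $\pi$. Also, the spectrum of a sum of self-adjoint elements of distinct $\pi(B_i)$ contains the sum of their spectra.

\begin{proof}
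We call the tensor factors of a power of $D$ \emph{sites}. A site $l$ is \emph{active} in a representation $\pi$ if $\pi(c^{(l)})$ is not invertible. We repeatedly use the following count. If the sites are divided into equal groups and a set of sites has density at least $2\theta$, then it has density at least $\theta$ in a proportion at least $\theta$ of the groups.

\emph{Step 1: a non-scalar element.} There are self-adjoint $h_1,\dots,h_J\in D$ and $\kappa>0$ such that, whenever $\pi(c)$ is not invertible, some $\pi(h_a)$ has spectrum of diameter at least $\kappa$. Otherwise we would find a net of asymptotically multiplicative states whose values at $c$ tend to $0$, and hence a character vanishing at $c$.

Index the sites of $D_1:=D^{\otimes n^J}$ by $\{1,\dots,n\}^J$, where $n>16J$. For $l\neq l'$ let $a(l,l')$ be the first coordinate in which they differ, and put
\[
h:=\sum_{\{l,l'\}}h_{a(l,l')}^{(l)}\,h_{a(l,l')}^{(l')}\in D_1 .
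\]
Let $\pi$ be a factor representation in which the active sites have density at least $1/16$. For some $a$, the sites $l$ at which $\pi(h_a^{(l)})$ has spectral diameter at least $\kappa$ have density greater than $1/n$. Among them there are $l,l'$ with $a(l,l')=a$, since otherwise their $a$-th coordinate would be determined by the preceding ones. At each of $l,l'$ choose two states whose values at $h_a$ differ by at least $\kappa$, and fix states at the other sites. The alternating sum of the four product states annihilates all terms of $h$ except the one for $\{l,l'\}$, and has absolute value at least $\kappa^2$ on that term. So $\pi(h)$ has spectral diameter at least $\kappa^2/2$.

\emph{Step 2: finitely many square-zero elements with a common sign.} Choose $\theta>0$ with $2\theta\|h\|\leq1$, and then $n_2$ with $\theta n_2\kappa^2/32\geq13$. In $D_2:=D_1^{\otimes n_2}$ put
\[
P:=\cos\Bigl(\theta\sum_jh^{(j)}\Bigr),\qquad P_\pm:=(\pm P-1/2)_+ .
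\]
Let $\pi$ be a factor representation in which the active sites have density at least $1/8$. Step~1 applies to at least $n_2/16$ copies of $D_1$. So the spectrum of $\theta\sum_j\pi(h^{(j)})$ contains a finite increasing sequence with steps at most $1$ and total length at least $13$, which exceeds two periods of the cosine. Hence $\pi(P_+)$ and $\pi(P_-)$ are non-zero, and $\pi(P_+D_2P_-)\neq0$.

It follows that $c_T$ is invertible modulo the closed ideal generated by $P_+D_2P_-$ for every set $T$ of density at least $1/8$. Indeed, otherwise it would have a null vector in an irreducible representation of the quotient. The same is then true modulo the ideal generated by finitely many elements $x_1,\dots,x_{J'}\in P_+D_2P_-$. Therefore, in every factor representation in which the active sites have density at least $1/8$, some $x_m$ is non-zero. We have $x_mx_{m'}=0$ for all $m,m'$. The unitary $z:=\exp(i\pi f(P))$, where $f=0$ on $[-1,-1/2]$ and $f=1$ on $[1/2,1]$, is a sign for every $x_m$.

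\emph{Step 3: one square-zero element.} Let $n_3>16J'^2$ and $D_3:=D_2^{\otimes n_3}$. Put $\gamma_{l,m}:=z^{(1)}\cdots z^{(l-1)}x_m^{(l)}$ and
\[
X:=\sum_{m=1}^{J'}\ \sum_{|S|=2m-1}\ \prod_{l\in S}\gamma_{l,m},
\]
where $S\subset\{1,\dots,n_3\}$ and the products are taken in increasing order. The elements $\gamma_{l,m}$ and $\gamma_{l',m'}$ anticommute for $l\neq l'$ and have product zero for $l=l'$. Since $X$ is a sum of monomials of odd degree, $X^2=0$. Each $S$ occurs at most once. Conjugation by $z^{(l)}$ changes the sign of the monomial for $S$ if $l\in S$, and fixes it otherwise. So the ideal generated by $X$ contains every monomial, and hence contains $\prod_{l\in S}x_m^{(l)}$ whenever $|S|=2m-1$.

Let $\pi$ be a factor representation in which the active sites have density at least $1/4$. Step~2 applies to more than $2J'^2$ copies of $D_2$. So for some $m$ we have $\pi(x_m^{(l)})\neq0$ for at least $2m-1$ indices $l$, and thus $\pi(X)\neq0$. Consequently, for every $T$ of density at least $1/4$, no state vanishes on $c_T$ and on all $|Xy|^2$ for $y\in D_3$. By compactness there are $r_1,\dots,r_{J''}\in D_3$ such that
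\begin{equation}\label{eq:full}
\sum_m|Xr_m|^2+c_T\ \text{ is invertible for every $T$ of density at least $1/4$.}
\end{equation}
After a small perturbation we may assume that $X$ has a sign.

\emph{Step 4: one element $r$.} Let $n_4>4J''^2$ and $D^{\otimes N}:=D_3^{\otimes n_4}$. Let $Y$ be the Jordan--Wigner sum of the $X^{(l)}$ as in \cref{eq:JW}, and put
\[
r:=\sum_{m=1}^{J''}\ \sum_{|S|=m}\ \prod_{l\in S}(Xr_m)^{(l)} .
\]
Suppose $\xi\neq0$ is annihilated by $Y,Y^*,Y^*r$ and $c_T$, where $|T|\geq N/2$. By \cref{eq:JW}, $\xi$ is annihilated by every $X^{(l)}$ and its adjoint. Write $r\xi=\sum_S\xi_S$ according to the definition of $r$. Each $\xi_S$ is annihilated by every $X^{(l)}$, so $Y$ and $Y^*$ both annihilate $r\xi$. By \cref{eq:JW} again, $e_lr\xi=0$, where $e_l$ is the range projection of $X^{(l)}$. But $e_l\xi_S=\xi_S$ for $l\in S$, and $e_l\xi_S=0$ for $l\notin S$. Therefore every $\xi_S$ vanishes.

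On the other hand, $T$ has density at least $1/4$ in the $l$-th copy of $D_3$ for all $l$ in a set $I$ with $|I|>J''^2$. Applying \cref{eq:full} in these copies one after another, we find indices $m_l$ with
\[
\prod_{l\in I}(Xr_{m_l})^{(l)}\xi\neq0 .
\]
Some value $m$ occurs at least $m$ times among the $m_l$, so some $\xi_S$ is non-zero. This contradiction shows that $Q(Y^*,r)+c_T$ is invertible. Now take for $x$ a square-zero element with a sign which is sufficiently close to $Y^*$.
\end{proof}

\end{document}
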